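\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\hK}{\widehat K}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\title{On approximate semiring complexity of Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known circuits that compute a Schur polynomial of degree $n$ by additions and multiplications alone have size $\exp(\Omega(\sqrt n))$ in the worst case. We show that this barrier can be broken if the coefficients are allowed a very small relative error. For every partition $\lambda$ of $n$ and every $k\le n^{O(1)}$, a circuit of size $\exp(n^{4/9+o(1)})$ reproduces each coefficient of $s_\lambda(x_1,\dots,x_k)$ up to relative error $\exp(-n^{4/9})$. For rectangular shapes, $4/9$ can be replaced by $1/3$.
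\end{abstract}

\section{Introduction and main results}

A \emph{$\{+,\times\}$-circuit} is an arithmetic circuit in which every gate adds or multiplies two arguments, and every input is a variable or a positive scalar. The \emph{semiring complexity} of a polynomial is the least number of gates in such a circuit, with integer scalars, that computes it.

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_k\ge0)$ be a partition of $n$, where $n,k\ge2$. The \emph{Schur polynomial}
\[
s_\lambda(x_1,\dots,x_k)=\sum_\alpha K(\alpha)\,x^\alpha
\]
has as its coefficients the \emph{Kostka numbers}: $K(\alpha)$ counts the semistandard tableaux of shape $\lambda$ and content $\alpha$. See \cite[Chapter~7]{Stanley} for background.

Fomin, Grigoriev and Koshevoy \cite[Problem~3.2]{FGK} asked whether the semiring complexity of $s_\lambda$ is polynomial in $k$ and $n$. Two general upper bounds have been published. The dynamic program of Demmel and Koev \cite{DK} uses $\exp(O(\sqrt n))\,k$ operations. The construction of Fomin, Grigoriev, Nogneng and Schost \cite{FGNS} uses $k^{O(k^2)}\log(2\lambda_1)$ operations. When $k$ and $\lambda_1$ are both of order $\sqrt n$, neither bound is below $\exp(\Omega(\sqrt n))$. This is also the cost of listing all partitions of $n$, and so of computing an arbitrary symmetric polynomial of degree $n$ from a table of its coefficients.

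We do not settle the question of \cite{FGK}, and we give no new bound for exact computation. What we prove is that the exponent $\sqrt n$ can be lowered, for all shapes, once a rounding error is tolerated.

\begin{definition}[Approximate semiring complexity]
Let $0<\eps\le1$. We write $L_\eps(f)$ for the least size of a $\{+,\times\}$-circuit with rational scalars whose output $F$ satisfies
\[
f\le F\le(1+\eps)f\qquad\text{coefficientwise.}
\]
\end{definition}

Such an $F$ has exactly the same monomials as $f$, and it evaluates $f$ with relative error at most $\eps$ at every nonnegative point. Rational scalars are only a normalization. If we keep track of one integer denominator for each gate, we obtain a circuit with integer scalars, at most three times as large, for a positive integer multiple of $F$.

Throughout, $\tO(X)$ stands for $O(X\log^C(nk))$ with an absolute constant $C$. Here is our main result.

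\begin{theorem}\label{th:main}
For every partition $\lambda$ of $n$ and every $0<\eps\le1$,
\[
L_\eps\bigl(s_\lambda(x_1,\dots,x_k)\bigr)\le\exp\bigl(\tO(n^{4/9}+\log(1/\eps))\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
If $k\le n^{O(1)}$ and $\eps=\exp(-n^{4/9})$, then $L_\eps(s_\lambda)\le\exp(n^{4/9+o(1)})$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:main} also restricts the search for a negative answer to the question of \cite{FGK}. A lower bound $\exp(n^c)$ with $c>4/9$, and in particular a proof that the Demmel--Koev exponent is optimal, would have to distinguish $s_\lambda$ from a polynomial whose coefficients differ from the Kostka numbers by a factor of at most $1+\exp(-n^{4/9})$.
\end{remark}

We first prove a sharper bound for shapes with few corners.

\begin{theorem}\label{th:corners}
If $\lambda$ has $\sigma$ distinct nonzero parts, then
\[
L_\eps\bigl(s_\lambda(x_1,\dots,x_k)\bigr)\le\exp\bigl(\tO((n\sigma)^{1/3}+\log(1/\eps))\bigr).
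\]
\end{theorem}

For a typical partition, $\sigma$ is of order $\sqrt n$, and Theorem~\ref{th:corners} gains nothing. The proof of Theorem~\ref{th:main}, completed in Section~\ref{sec:proof}, combines three ingredients:
\begin{itemize}
\item a random sample of the intermediate shapes in the branching rule, see Section~\ref{sec:sampling};
\item upper and lower estimates for the growth of Kostka numbers along the dominance order, see Section~\ref{sec:arcs};
\item a decomposition of each exponent vector into layers, see Section~\ref{sec:layers}. The layers are produced by separate subcircuits in the same variables, which compare only short fingerprints. Multiplying their outputs creates spurious terms, and we show that these are negligible next to the Kostka numbers on which they fall.
\end{itemize}
Like semiring complexity itself, the result is nonuniform: the samples are chosen by the probabilistic method, and the scalars are built from skew Kostka numbers.

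\section{Related problems}

\begin{problem}
Is the exact semiring complexity of $s_\lambda$ at most $\exp(o(\sqrt n))$ when $k\le n^{O(1)}$? Is $L_1(s_\lambda)$ quasi-polynomial in $k$ and $n$?
\end{problem}

\begin{remark}
Our construction cannot be made exact by choosing better samples. For the $r\times r$ square in $2r$ variables, we have
\[
s_{(r^r)}(x_1,\dots,x_r,y_1,\dots,y_r)=\sum_{\mu\subset(r^r)}s_\mu(x)\,s_{\mu^c}(y),
\]
where $\mu^c$ is the complement of $\mu$ in the square. By linear independence, every exact expression as a sum of products $g(x)h(y)$ has at least $\binom{2r}{r}$ terms. The proof of Theorem~\ref{th:corners} approximates this polynomial by $\exp(\tO(r^{2/3}))$ such products.
\end{remark}

\begin{remark}
If division is allowed, Schur polynomials can be computed exactly, without subtraction, in polynomially many operations \cite{Koev,FGK}. If only the support matters, a product of elementary symmetric polynomials suffices, as Grigoriev and Koshevoy \cite{GK} showed. Their product corresponds to cutting an exponent vector into layers of thickness one, and it is the starting point of Section~\ref{sec:layers}. It also explains why lower bounds based on the support \cite{JS} do not apply to $s_\lambda$. For lower bounds that depend on the coefficients, see \cite{Yehudayoff,Hrubes,CDM}.
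\end{remark}

\begin{remark}
Approximating a single Kostka number is a different problem. Leake and Zhang \cite{LZ} give a deterministic algorithm for it that is accurate up to a simply exponential factor. We need all the coefficients at once, from one monotone circuit, and with a relative error close to zero.
\end{remark}

Call a circuit \emph{separated} if the two factors at each multiplication gate involve disjoint sets of variables, or together involve at most one variable. The branching rule produces separated circuits, and so does the proof of Theorem~\ref{th:corners}. The following argument, in the style of \cite{JS,GK}, shows that Theorem~\ref{th:main} requires circuits of another kind.

\begin{proposition}
Let $\lambda=(k-1,\dots,1,0)$. Every separated circuit whose output has the same monomials as $s_\lambda$ has size $\exp(\Omega(\sqrt n))$.
\end{proposition}

\begin{proof}
Let $k\ge7$, and let $\alpha$ be a permutation of $\lambda$. Trace a derivation of $x^\alpha$ back from the output, passing at each product to the factor that contributes more variables. We reach a gate $g$ which contributes between $(k-1)/3$ and $2(k-1)/3$ variables. Let $A$ be the set of all variables occurring in $g$. Since the circuit is separated, the rest of the derivation involves no variable from $A$. Hence both $A$ and its complement have at least $(k-1)/3$ elements.

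Suppose that $\alpha$ and $\alpha'$ lead to the same gate. Exchanging their restrictions to $A$ gives two exponent vectors of $s_\lambda$ whose squared Euclidean norms add up to $2\|\lambda\|^2$. Every exponent vector of $s_\lambda$ other than a permutation of $\lambda$ has norm less than $\|\lambda\|$. So $\alpha$ and $\alpha'$ take the same set of values on $A$. One gate therefore serves at most $|A|!\,(k-|A|)!$ of the $k!$ permutations, and there are $\exp(\Omega(k))$ gates.
\end{proof}

\section{Sampling the branching rule}\label{sec:sampling}

For a skew shape $\theta$ and a sequence $w$ of nonnegative integers, let $K_\theta(w)$ be the number of semistandard tableaux of shape $\theta$ and content $w$. It does not depend on the order of the entries of $w$. We use two standard facts. The first is the branching rule
\begin{equation}\label{eq:branching}
K_{\nu/\mu}(w'w'')=\sum_\kappa K_{\kappa/\mu}(w')\,K_{\nu/\kappa}(w'').
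\end{equation}
The second is monotonicity:
\begin{equation}\label{eq:monotone}
K_\theta(w)\le K_\theta(w')\qquad\text{if $w$ dominates $w'$.}
\end{equation}
Indeed, $K_\theta(w)=\langle s_\theta,h_w\rangle$, and $h_{u-1}h_{v+1}-h_uh_v=s_{(u-1,v+1)}$ is Schur positive for $u\ge v+2$.

Our words will be written in the alphabet $\{0,\dots,n\}\cup\{\bot,\top\}$. The letters $\bot$ and $\top$ are not needed until Section~\ref{sec:layers}, and they are ignored in $K_\theta(w)$.

\begin{definition}[Pattern, flattening]
A \emph{pattern} $\Pi$ consists of disjoint intervals of $\{0,\dots,n\}$, called \emph{cells}. For each cell it prescribes the number of letters lying in the cell and their sum. It also prescribes the numbers of letters $\bot$ and $\top$. A word \emph{matches} $\Pi$ if it has these statistics and no numerical letters outside the cells.

To \emph{flatten} a cell is to replace its letters by integers that differ by at most $1$ and have the same number and sum. We write $\Pi^\flat$ for the content obtained by flattening all cells.
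\end{definition}

By \eqref{eq:monotone}, we have $K_\theta(w)\le K_\theta(\Pi^\flat)$ for every $w$ matching $\Pi$. Thus one content controls all the words with a given pattern. This lets us use the familiar device of replacing an average by a small sample that works for all inputs, as in \cite{Newman}.

\begin{lemma}\label{lem:sampling}
Let $\theta$ be a skew shape with at most $n$ boxes. Let $\Pi$ be a pattern for words of length $k$ with at most $P$ cells, where $P\ge1$, and let $0<\eta\le1$. There are rational numbers $\hK_\theta(w)\ge0$, one for each word $w$ matching $\Pi$, such that
\begin{equation}\label{eq:additive}
|\hK_\theta(w)-K_\theta(w)|\le\eta\,K_\theta(\Pi^\flat),
\end{equation}
and such that $\sum_w\hK_\theta(w)\,y_{1,w_1}\cdots y_{k,w_k}$ is either zero or computed by a $\{+,\times\}$-circuit of size $\exp(\tO(P+\log(1/\eta)))$.
\end{lemma}

\begin{proof}
Put $\xi=3^{-\lceil\log_2k\rceil}\eta$ and $N=\lceil\xi^{-2}k\ln(n+3)\rceil$. We treat words of length at most $2^h$ by induction on $h\le\lceil\log_2k\rceil$, obtaining \eqref{eq:additive} with $\eta_h=(3^h-1)\xi/2\le\eta$ in place of $\eta$. A word of length one is determined by its pattern, so the case $h=0$ is exact.

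For the induction step, let $\theta=\nu/\mu$ and cut each word into halves, $w=w'w''$. The halves match patterns $\Pi'$ and $\Pi''$ with the same cells as $\Pi$. There are $(nk)^{O(P)}$ possible pairs $(\Pi',\Pi'')$, and we treat them one at a time. Set
\[
A_\kappa=K_{\kappa/\mu}(\Pi'^{\,\flat}),\qquad B_\kappa=K_{\nu/\kappa}(\Pi''^{\,\flat}),\qquad Z=\sum_\kappa A_\kappa B_\kappa .
\]
By \eqref{eq:branching} and \eqref{eq:monotone}, we have $K_\theta(w)\le Z\le K_\theta(\Pi^\flat)$. If $Z=0$, put $\hK_\theta(w)=0$. Otherwise, draw $\kappa$ with probability $A_\kappa B_\kappa/Z$. Then
\[
\frac{K_\theta(w)}{Z}=\mathbb E\left[\frac{K_{\kappa/\mu}(w')}{A_\kappa}\cdot\frac{K_{\nu/\kappa}(w'')}{B_\kappa}\right],
\]
and both fractions inside the expectation lie in $[0,1]$. There are at most $(n+3)^k$ words. By Hoeffding's inequality and a union bound, some sample $\kappa_1,\dots,\kappa_N$ estimates this expectation to within $\xi$ for all of them. Define
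\[
\hK_\theta(w)=\frac ZN\sum_{i=1}^N\frac{\hK_{\kappa_i/\mu}(w')}{A_{\kappa_i}}\cdot\frac{\hK_{\nu/\kappa_i}(w'')}{B_{\kappa_i}} .
\]
The error is at most $(\xi+2\eta_{h-1}+\eta_{h-1}^2)Z\le\eta_hK_\theta(\Pi^\flat)$. This formula also describes the circuit. Each of the $\lceil\log_2k\rceil$ steps multiplies its size by at most $(nk)^{O(P)}N$.
\end{proof}

\section{Kostka numbers and systems of arcs}\label{sec:arcs}

To turn \eqref{eq:additive} into a relative error bound, we need quantitative forms of \eqref{eq:monotone}.

A \emph{weight} is a vector $\alpha\in\mathbb Z_{\ge0}^k$ with sum $n$. We write $\bar\alpha$ for its decreasing rearrangement, and set
\[
d_a(\alpha)=\sum_{i\le a}(\lambda_i-\bar\alpha_i)\qquad(0\le a\le k).
\]
Recall that $K(\alpha)>0$ if and only if all $d_a(\alpha)$ are nonnegative.

\begin{definition}[Cut, arc, arc system]
A \emph{cut} is an integer $a$ with $1\le a<k$. An \emph{arc} is an interval $[p,q]$ of cuts. We set
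\[
m[p,q]=\lambda_p-\lambda_{q+1},\qquad \area[p,q]=(q-p+1)\,m[p,q].
\]
A \emph{chain} is a set of arcs that is totally ordered by the relation ``$p\le p'$ and $q\le q'$''. Its \emph{span} is the smallest interval containing all its members.

An \emph{arc system} is a multiset of arcs in which the members of any chain have total multiplicity at most $m(\text{span})$. Its \emph{weight} is the vector $\gamma$ with sum $n$ for which $\sum_{i\le a}(\lambda_i-\gamma_i)$ is the number of arcs containing $a$, for every cut $a$.
\end{definition}

\begin{theorem}[Feigin, Fourier and Littelmann {\cite[Theorem~B and its corollary]{FFL}}]
The number of arc systems of weight $\gamma$ equals $K(\gamma)$.
\end{theorem}

In \cite{FFL}, an arc $[p,q]$ is the positive root $\alpha_{p,q}$, and the inequalities are imposed on Dyck paths. This is equivalent, because Dyck paths are chains and every chain extends to a Dyck path with the same span.

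\begin{example}
For $\lambda=(2,1,0)$, the arc systems of weight $(1,1,1)$ are $\{[1,2]\}$ and $\{[1,1],[2,2]\}$.
\end{example}

We record four consequences of the definitions.
\begin{itemize}
\item[(A)] Deleting arcs from an arc system leaves an arc system.
\item[(B)] At most $\area(W)$ arcs of a system lie inside an interval $W$, since those with a given left end form a chain.
\item[(C)] If each cut $a$ lies in at most $d_a(\alpha)$ arcs of a system of weight $\gamma$, then $\gamma$ dominates $\alpha$, and so $K(\gamma)\le K(\alpha)$.
\item[(D)] There are at most $k^{2R}$ multisets consisting of at most $R$ arcs.
\end{itemize}

\begin{definition}[Grid]
A set $M$ of cuts is a \emph{$D$-grid} if every interval of cuts disjoint from $M$ has area at most $D$.
\end{definition}

\begin{lemma}\label{lem:grid}
Let $D>0$. Any family of disjoint intervals of cuts, each of area greater than $D$, has $\tO(1+\sqrt{n/D})$ members. Consequently there is a $D$-grid of that size.
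\end{lemma}

\begin{proof}
Discard the last interval. The others index nonzero rows of $\lambda$, so their lengths are at most $n$. Suppose that $2r$ of them have lengths in $[2^i,2^{i+1})$. The first $r$ of these index at least $r2^i$ rows. Each such row is at least as long as the sum of $m$ over the last $r$ intervals, which exceeds $rD/2^{i+1}$. Hence $r^2D/2\le n$, and we sum over $i$.

To build a grid, scan the cuts in increasing order. Select a cut whenever the interval scanned since the previous selection has area greater than $D$.
\end{proof}

The next lemma says that away from the boundary of the support, a small move downward in the dominance order cannot increase a Kostka number by much.

\begin{lemma}\label{lem:upper}
Let $M$ be a $D$-grid and $\Delta$ a positive integer. Let $\alpha$ and $\beta$ be weights such that each cut $a$ satisfies
\[
d_a(\beta)\le d_a(\alpha)\qquad\text{or}\qquad D+2\Delta\le d_a(\beta)\le d_a(\alpha)+\Delta .
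\]
Then $K(\beta)\le k^{4\Delta|M|}K(\alpha)$.
\end{lemma}

\begin{proof}
Take an arc system of weight $\bar\beta$. For each $b\in M$, consider the arcs containing $b$. Mark $\Delta$ of them that reach farthest to the left and $\Delta$ that reach farthest to the right, or all of them if there are fewer. Delete the marked arcs, of which there are at most $2\Delta|M|$.

Let $a$ be a cut with $d_a(\beta)\ge D+2\Delta$. We claim that some $b\in M$ lies in at least $\Delta$ of the arcs through $a$. This is clear if $a\in M$. Otherwise, by (B), at least $2\Delta$ arcs through $a$ leave the maximal interval around $a$ that avoids $M$. Each of them contains one of the at most two elements of $M$ adjacent to this interval, which proves the claim. It follows that at least $\Delta$ arcs through $a$ were deleted.

So every cut $a$ lies in at most $d_a(\alpha)$ of the remaining arcs. Once the deleted multiset is fixed, the remaining system has a fixed weight. By (A) and (C), there are at most $K(\alpha)$ possibilities for it. Now apply (D).
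\end{proof}

Near the boundary, on the other hand, a large move does increase a Kostka number substantially. We write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:lower}
Let $p<q$ be cuts, let $j\le m[p,q]$ be a positive multiple of $4$, and let $e$ be an integer with $0\le e\le\min(p,k-q)$. Let $\alpha$ and $\beta$ be weights such that $K(\alpha)>0$ and
\[
d_u(\beta)\ge d_u(\alpha)+j\,\bigl(e-\dist(u,[p,q])\bigr)_+\qquad\text{for all cuts $u$.}
\]
Then $K(\alpha)\le k^{2R}\,2^{j^2/16-je/8}\,K(\beta)$, where $R=d_p(\alpha)+d_q(\alpha)+\area[p,q]$.
\end{lemma}

\begin{proof}
From an arc system of weight $\bar\alpha$, delete all arcs that meet $[p,q]$. Each of them contains $p$, contains $q$, or lies inside $[p,q]$. By (B), at most $R$ arcs are deleted.

Next we insert new arcs, in $g=\lfloor2e/j\rfloor$ groups. The arcs of group $i$, for $0\le i<g$, have
\[
\text{left ends in }\bigl(p-\tfrac{(i+1)j}2,\ p-\tfrac{ij}2\bigr]\quad\text{and right ends in }\bigl[q+\tfrac{ij}2,\ q+\tfrac{(i+1)j}2\bigr).
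\]
These ends are cuts by the assumption on $e$. We specify a group by a zero-one matrix of order $j/2$, indexed by left and right ends, which is tiled by $2\times2$ permutation matrices. There are $2^{gj^2/16}\ge2^{je/8-j^2/16}$ ways to choose all the groups. In every case, each listed end belongs to exactly $j/4$ new arcs.

The result is an arc system. Indeed, arcs from different groups are strictly nested, so a chain meets at most one group, and it contains fewer than $j$ new arcs. If it contains any, then its span is some $[p',q']\supset[p,q]$. Its old arcs form a chain to the left of $p$ and a chain to the right of $q$. Their total multiplicity is thus at most $m[p',q']-m[p,q]\le m[p',q']-j$.

A cut $u$ lies in at most $\frac j4(e-\dist(u,[p,q]))_+$ new arcs, hence in at most $d_u(\beta)$ arcs in all. Once the deleted multiset is fixed, the resulting system has a fixed weight, and it determines both the original system and the matrices. By (C) and (D), we get $2^{je/8-j^2/16}K(\alpha)\le k^{2R}K(\beta)$.
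\end{proof}

We will also need a simple description of weights near the boundary.

\begin{lemma}\label{lem:narrow}
Let $K(\alpha)>0$, let $a$ be a cut, and let $v\in\{\lambda_a,\lambda_{a+1}\}$. At most $d_a(\alpha)$ entries $\bar\alpha_i$ with $i\le a$ are smaller than $v$, and they take at most $\sqrt{2d_a(\alpha)}$ distinct values. The same holds for the entries with $i>a$ that are larger than $v$.
\end{lemma}

\begin{proof}
The entries of the first kind occupy the positions $b+1,\dots,a$ for some $b$. Since $d_b(\alpha)\ge0$, we have
\[
\sum_{b<i\le a}(v-\bar\alpha_i)\le\sum_{b<i\le a}(\lambda_i-\bar\alpha_i)\le d_a(\alpha).
\]
The terms on the left are positive integers, and both claims follow. The second case is symmetric.
\end{proof}

\section{Shapes with few distinct parts}\label{sec:corners}

In this section, we attach a pattern to each weight and prove Theorem~\ref{th:corners}. Fix a positive integer $\Delta$ and a $D$-grid $M$.

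\begin{definition}[Frame]
Given a weight $\alpha$, divide $\bar\alpha$ into consecutive blocks, never separating equal entries. Each block in turn is taken as long as possible subject to
\[
(\text{number of entries})\cdot(\text{largest entry}-\text{smallest entry})\le\Delta .
\]
A block gives rise to at most three cells: its largest value, its smallest value, and the interval strictly between them if that interval contains any entries. The pattern $\pi$ that records the number and the sum of the entries in each cell is the \emph{frame} of $\alpha$. A cut $a$ is \emph{inside} a cell if both $\bar\alpha_a$ and $\bar\alpha_{a+1}$ belong to the cell.
\end{definition}

\begin{lemma}\label{lem:frame}
\begin{enumerate}
\item[{\rm(a)}] A frame has $\tO(1+\sqrt{n/\Delta})$ cells, each containing at most $\Delta$ integers.
\item[{\rm(b)}] Every weight that matches a frame $\pi$ has frame $\pi$.
\item[{\rm(c)}] Flattening a cell increases $d_a$ by an amount between $0$ and $\Delta$ if $a$ is inside the cell, and does not change $d_a$ otherwise.
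\end{enumerate}
\end{lemma}

\begin{proof}
Extend any block but the last by the copies of the next value. The cuts within the extended block form an interval whose area, computed for the partition $\bar\alpha$, exceeds $\Delta/2$. For every other block, these intervals are disjoint, so Lemma~\ref{lem:grid} gives (a). The place where a block ends depends only on its size and extreme values, and on the next value and its multiplicity. All of these are recorded by $\pi$, which gives (b). Part (c) follows from the inequality that defines a block.
\end{proof}

\begin{definition}[Narrow cut, refinement]
For a frame $\pi$, put $\delta_a=d_a(\pi^\flat)$. A cut $a$ is \emph{narrow} if $\delta_a<D+2\Delta$. A cell is \emph{rough} if there is a narrow cut inside it.

Let $\alpha$ match $\pi$. Its \emph{refinement} $\Pi(\alpha)$ is the pattern obtained from $\pi$ by replacing each rough cell with singleton cells, one for each value that $\alpha$ takes there. We write $\alpha^\flat=\Pi(\alpha)^\flat$.
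\end{definition}

Note that $d_a(\alpha)\le\delta_a$ for all $a$. The weights $\alpha$ and $\alpha^\flat$ differ only in cells that are not rough, and for a cut $a$ inside such a cell we have $d_a(\alpha^\flat)=\delta_a\ge D+2\Delta$. Therefore Lemmas~\ref{lem:frame}(c) and~\ref{lem:upper} give
\begin{equation}\label{eq:flat}
K(\alpha^\flat)\le k^{4\Delta|M|}K(\alpha)\qquad\text{for every weight $\alpha$.}
\end{equation}
This includes the weights with $K(\alpha)=0$.

It remains to count the cells of a refinement. Let $M'$ be any set of cuts. In each maximal interval of cuts that avoids $M'$ and contains a narrow cut, let $p$ and $q$ be the first and last narrow cuts. We call $[p,q]$ a \emph{hull}, and $(\lambda_{p+1}-\lambda_q)_+$ its \emph{height}. There are at most $|M'|+1$ hulls.

\begin{lemma}\label{lem:hull}
Let $\alpha$ match $\pi$, with $K(\alpha)>0$.
\begin{enumerate}
\item[{\rm(a)}] With at most $3|M'|+2$ exceptions, each rough cell has all its entries among $\bar\alpha_{p+1},\dots,\bar\alpha_q$ for some hull $[p,q]$.
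\item[{\rm(b)}] For a hull $[p,q]$ of height $H$, the entries $\bar\alpha_{p+1},\dots,\bar\alpha_q$ take at most $H+O(\sqrt{D+\Delta})$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Every narrow cut lies in $M'$ or in a hull. So the only exceptions in (a) are cells that have an element of $M'$ or an end of a hull inside them. For (b), apply Lemma~\ref{lem:narrow} at $p$ to the values above $\lambda_{p+1}$, and at $q$ to the values below $\lambda_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:corners}]
Let $M=M'=\{a:\lambda_a>\lambda_{a+1}\}$. This is a $0$-grid with at most $\sigma$ elements, and all hulls have height $0$. Take $\Delta=\lceil(n/\sigma^2)^{1/3}\rceil$, and note that $\sigma^2\le2n$. By Lemmas~\ref{lem:frame} and~\ref{lem:hull}, each refinement $\Pi(\alpha)$ with $K(\alpha)>0$ has at most
\[
P=\tO\bigl(\sqrt{n/\Delta}+\sigma\Delta\bigr)=\tO\bigl((n\sigma)^{1/3}\bigr)
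\]
cells. There are $(nk)^{O(P)}$ such patterns. By Lemma~\ref{lem:frame}(b), a weight can match only the one that is its own refinement.

Apply Lemma~\ref{lem:sampling} to each of these patterns, with $\theta=\lambda$ and $\eta=\eps k^{-4\Delta\sigma}/4$. Substitute $y_{i,v}=x_i^v$ and add up the results. By \eqref{eq:additive} and \eqref{eq:flat}, the coefficient of each $x^\alpha$ differs from $K(\alpha)$ by at most $\eps K(\alpha)/4$. We may assume that $\eps$ is rational, and we finish by multiplying by $(1-\eps/4)^{-1}$.
\end{proof}

\section{Cutting a weight into layers}\label{sec:layers}

For a general shape, a refinement may have about $\sqrt n$ cells. We will distribute them among several factors. From now on, we use the following parameters, which depend only on $\lambda$ and $k$:
\begin{itemize}
\item $\Delta=\lceil n^{1/9}\rceil$ and $D=\Delta^3$, so that every narrow cut has $\delta_a<3\Delta^3$;
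\item a $\Delta^3$-grid $M$ of size $\tO(\Delta^3)$ and a $\Delta^4$-grid $M'$ of size $\tO(\Delta^{5/2})$, both given by Lemma~\ref{lem:grid};
\item $T_0=1+\lceil(|M'|+1)/\Delta^2\rceil$, $\Lambda=k(n+3)$, and $j=40\,T_0\lceil\log_2\Lambda\rceil$.
\end{itemize}
Thus $T_0$ and $j$ are $\tO(\Delta^{1/2})$, and every hull has area at most $\Delta^4$.

Let $\mathcal F$ be the set of frames of the weights $\alpha$ with $K(\alpha)>0$. By Lemma~\ref{lem:frame}, each frame has $\tO(\Delta^4)$ cells, and so $|\mathcal F|\le\exp(\tO(\Delta^4))$. In this section we fix $\pi\in\mathcal F$.

\begin{definition}[Thresholds]
Call a hull \emph{tall} if its height is at least $2j+\Delta$. List the tall hulls in increasing order, and select those numbered $\Delta^2,2\Delta^2,3\Delta^2,\dots$. For each selected hull $[p,q]$, choose an integer $c$ with
\begin{equation}\label{eq:threshold}
\lambda_q+j\le c\le\lambda_{p+1}-j
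\end{equation}
such that no cell of $\pi$ contains both $c-1$ and $c$. This is possible because a cell contains at most $\Delta$ integers. Adjoining $\lambda_1+1$ and $0$, we obtain the \emph{thresholds}
\[
\lambda_1+1=c_0>c_1>\cdots>c_T=0 .
\]
Here $T\le\min(T_0,k)$, and consecutive thresholds differ by at least $j$ if $T>1$. Let $a_t$ be the number of entries that are at least $c_t$ in a weight matching $\pi$. It depends only on $\pi$.
\end{definition}

\begin{lemma}\label{lem:thresholds}
There is a number $P=\tO(\Delta^4)$, independent of $\pi$, with the following property. If $\alpha$ matches $\pi$ and $K(\alpha)>0$, then each range $[c_t,c_{t-1})$ contains at most $P$ cells of $\Pi(\alpha)$. Moreover, $\delta_{a_t}\le7\Delta^4$ for all $t$.
\end{lemma}

\begin{proof}
The frame itself has $\tO(\Delta^4)$ cells, so we only need to count the values in rough cells. We use Lemma~\ref{lem:hull}. The exceptional cells contribute $\tO(\Delta^{5/2}\cdot\Delta)$ values. Each hull that is not tall contributes $\tO(\Delta^{3/2})$ values, for a total of $\tO(\Delta^4)$. A tall hull $[p,q]$ of height $H$ has $(q-p)H\le\Delta^4$, so it contributes at most $\min(q-p,\,H+O(\Delta^{3/2}))=O(\Delta^2)$ values.

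Let $[p,q]$ and $[p',q']$ be the hulls that define $c_{t-1}$ and $c_t$. For $t=1$ take $p=0$, and for $t=T$ take $q'=k$. At most $\Delta^2+1$ tall hulls lie between $p$ and $q'$, and they contribute $O(\Delta^4)$ values. By Lemma~\ref{lem:narrow} and \eqref{eq:threshold}, the entries $\bar\alpha_i\in[c_t,c_{t-1})$ with $i\le p$ or $i>q'$ take only $O(\Delta^{3/2})$ values. This proves the first claim.

For the second, we may assume $0<t<T$. Let $[p,q]$ now denote the hull that defines $c=c_t$, and let $b$ be the number of parts of $\lambda$ that are at least $c$. Then $p<b<q$. Let $\gamma$ be the decreasing rearrangement of $\pi^\flat$. The sum $\sum_{i\le u}(\lambda_i-c)$ is largest at $u=b$, and the sum $\sum_{i\le u}(\gamma_i-c)$ is largest at $u=a_t$. Hence $\delta_{a_t}\le\delta_b$. Since $\pi\in\mathcal F$, there is an arc system of weight $\gamma$. Each of its arcs through $b$ contains $p$, contains $q$, or lies inside $[p,q]$. So $\delta_b\le\delta_p+\delta_q+\Delta^4\le7\Delta^4$ by (B).
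\end{proof}

\begin{definition}[Layer, stack, defect]
A \emph{$t$-th layer} is a word $w$ of length $k$ with $a_{t-1}$ letters $\top$ and $k-a_t$ letters $\bot$, whose numerical letters match the part of $\pi$ lying in $[c_t,c_{t-1})$. Its refinement $\Pi(w)$ is defined as for weights, and we require that $\Pi(w)$ have at most $P$ cells. The \emph{exponent vector} $\langle w\rangle$ is obtained from $w$ by the substitution
\[
\bot\mapsto0,\qquad v\mapsto v-c_t,\qquad\top\mapsto c_{t-1}-c_t .
\]

A \emph{stack} is a sequence $\ww=(w_1,\dots,w_T)$ in which $w_t$ is a $t$-th layer. We associate two weights with it. The first, $\alpha(\ww)$, lists the $k$ numerical letters of the stack in decreasing order; it matches $\pi$. The second is $\beta(\ww)=\sum_t\langle w_t\rangle$.

For $0<t<T$, let $U_t$ be the set of positions where $w_t$ is not $\bot$, and let $V_t$ be the set of positions where $w_{t+1}$ is $\top$. Both sets have $a_t$ elements. The \emph{defect} of $\ww$ is $\max_t|U_t\setminus V_t|$, or $0$ if $T=1$.
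\end{definition}

In a stack of defect $0$, each position $i$ reads $\bot\cdots\bot\,v\,\top\cdots\top$ across the layers, where $v=\beta(\ww)_i$. Such a stack is thus determined by $\beta(\ww)$, which is a rearrangement of $\alpha(\ww)$. By Lemma~\ref{lem:thresholds}, every weight $\beta$ with frame $\pi$ and $K(\beta)>0$ arises in this way.

\begin{example}
With thresholds $7>3>0$, the weight $(5,0,3,2)$ is cut into the layers $(5,\bot,3,\bot)$ and $(\top,0,\top,2)$. Their exponent vectors are $(2,0,0,0)$ and $(3,0,3,2)$. If the second layer is replaced by $(0,\top,\top,2)$, the defect becomes $1$, and $\beta(\ww)=(2,3,3,2)$ is strictly dominated by $\alpha(\ww)=(5,3,2,0)$.
\end{example}

The next two lemmas show that the growth of Kostka numbers outweighs the number of defective stacks.

\begin{lemma}\label{lem:defect}
There is a number $B=\exp(\tO(\Delta^4))$, independent of $\pi$, such that every stack $\ww$ of defect $e\ge1$ satisfies
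\[
K(\alpha(\ww))\le B\,\Lambda^{-5eT_0}\,K(\beta(\ww)).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(\ww)$ and $\beta=\beta(\ww)$, and assume that $K(\alpha)>0$. For an integer $v$ with $c_t<v\le c_{t-1}$, let $L_v$ be the set of positions where $\langle w_t\rangle\ge v-c_t$. Then $\beta$ is the sum of the indicator vectors of the sets $L_v$, and $|L_v|$ is the number of entries of $\alpha$ that are at least $v$. Hence, for any set $S$ of $u$ positions,
\begin{equation}\label{eq:levels}
\sum_{i\le u}\alpha_i-\sum_{i\in S}\beta_i=\sum_v\bigl(\min(u,|L_v|)-|S\cap L_v|\bigr).
\end{equation}
All terms on the right are nonnegative.

Choose $t$ with $|U_t\setminus V_t|=e$, and let $[p,q]$ be the hull that defines $c=c_t$. Since $j\le m[p,q]$, we have $q-p\le\Delta^4/j$. By Lemma~\ref{lem:narrow} and \eqref{eq:threshold},
\[
p-3\Delta^3\le|L_v|\le q+3\Delta^3\qquad\text{for }c-j<v\le c+j .
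\]
The interval $[p-3\Delta^3,q+3\Delta^3]$ has length at most $E=\lceil\Delta^4/j\rceil+6\Delta^3$. It contains $a_t=|L_c|$.

For $1\le r\le j$, consider the pair $G=L_{c+r}$ and $H=L_{c+1-r}$. We have $G\subset U_t$ and $H\supset V_t$, so that $|G|\le a_t\le|H|$ and
\[
f:=|G\setminus H|\ge e-(|H|-|G|)\ge e-E .
\]
Passing to the union and the intersection of $G$ and $H$, we get
\[
|S\cap G|+|S\cap H|\le\min(u,|H|+f)+\min(u,|G|-f).
\]
Therefore the two terms of \eqref{eq:levels} that correspond to $G$ and $H$ add up to at least
\[
\bigl(f-\dist(u,[\,|G|,|H|\,])\bigr)_+\ge\bigl(e-2E-\dist(u,[p,q])\bigr)_+ .
\]
Put $e'=(e-2E)_+$. Summing over $r$ and choosing $S$ to carry the $u$ largest entries of $\beta$, we obtain
\[
d_u(\beta)\ge d_u(\alpha)+j\,\bigl(e'-\dist(u,[p,q])\bigr)_+ .
\]
Since $e\le\min(a_t,k-a_t)$, we also have $e'\le\min(p,k-q)$. So Lemma~\ref{lem:lower} applies, with $R\le7\Delta^4$, and gives
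\[
K(\alpha)\le k^{14\Delta^4}\,2^{j^2/16+jE/4}\cdot2^{-je/8}\,K(\beta).
\]
Take $B=k^{14\Delta^4}2^{j^2/16+jE/4}$. Then $\log B=\tO(\Delta^4)$, and $2^{-je/8}\le\Lambda^{-5eT_0}$ by the choice of $j$.
\end{proof}

\begin{lemma}\label{lem:count}
For a given weight $\beta$ and a given $e\ge1$, at most $\Lambda^{4eT_0}$ stacks $\ww$ of defect $e$ have $\beta(\ww)=\beta$.
\end{lemma}

\begin{proof}
Call a pair $(i,t)$ a \emph{fault} if $i$ belongs to exactly one of $U_t$ and $V_t$. There are at most $2eT_0$ faults, so the set of faults can be chosen in at most $k^{4eT_0}$ ways. At a position $i$ without faults, the letters of all layers are determined by $\beta_i$.

At the other positions, the faults divide the sequence of $T$ letters into runs, at most $4eT_0$ of them in total. A run consists of $\bot$ only, consists of $\top$ only, or has the form $\bot\cdots\bot\,v\,\top\cdots\top$. In the last case, the value $v$ determines the layer in which it stands. So there are at most $n+3$ possibilities for each run.
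\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We may assume that $\eps$ is rational. Put $\eta=\eps k^{-4\Delta|M|}/(8T_0)$, so that $\log(1/\eta)=\tO(\Delta^4+\log(1/\eps))$. By Bertrand's postulate, we can choose a prime $Q$ with
\[
8kB|\mathcal F|/\eps\le Q\le32kB|\mathcal F|/\eps .
\]

\paragraph{Weights of stacks.}
Fix $\pi\in\mathcal F$. Let $\mathcal M_t$ be the set of partitions obtained from $(\lambda_1,\dots,\lambda_{a_t})$ by removing $\delta_{a_t}$ boxes. Then $\mathcal M_0=\{\varnothing\}$ and $\mathcal M_T=\{\lambda\}$, and Lemma~\ref{lem:thresholds} gives $|\mathcal M_t|\le k^{7\Delta^4}$. Consider a semistandard tableau of shape $\lambda$ whose content matches $\pi$, with the entries that are at least $c_t$ listed first. Its letters $1,\dots,a_t$ fill a shape from $\mathcal M_t$. So for every stack $\ww$, the branching rule gives
\begin{equation}\label{eq:chain}
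K(\alpha(\ww))=\sum_{\mu}\prod_{t=1}^TK_{\mu_t/\mu_{t-1}}(w_t),\qquad
K(\alpha(\ww)^\flat)=\sum_{\mu}\prod_{t=1}^TK_{\mu_t/\mu_{t-1}}(\Pi(w_t)^\flat).
\end{equation}
Here $\mu$ runs over the sequences $\mu_0\subset\cdots\subset\mu_T$ with $\mu_t\in\mathcal M_t$.

Apply Lemma~\ref{lem:sampling} to each shape $\mu_t/\mu_{t-1}$ and each refinement of a $t$-th layer, and define
\[
W(\ww)=\sum_\mu\prod_{t=1}^T\hK_{\mu_t/\mu_{t-1}}(w_t).
\]
Using \eqref{eq:additive}, \eqref{eq:monotone} and \eqref{eq:chain}, and then \eqref{eq:flat}, we find
\begin{equation}\label{eq:W}
|W(\ww)-K(\alpha(\ww))|\le\bigl((1+\eta)^T-1\bigr)K(\alpha(\ww)^\flat)\le\frac\eps4\,K(\alpha(\ww)).
\end{equation}

\paragraph{Fingerprints.}
A small circuit cannot afford to check that $U_t=V_t$, so we compare fingerprints in the manner of Karp and Rabin \cite{KR}. For $\zeta\in\mathbb F_Q$ and $U\subset\{1,\dots,k\}$, put $\phi_\zeta(U)=\sum_{i\in U}\zeta^i$. Let $\rho(\ww)$ be the fraction of those $\zeta$ for which $\phi_\zeta(U_t)=\phi_\zeta(V_t)$ holds for all $0<t<T$. Then $\rho(\ww)=1$ if the defect is $0$. Otherwise $\rho(\ww)\le k/Q$, since a nonzero polynomial of degree at most $k$ has at most $k$ roots. Our approximation is
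\[
F=\sum_{\pi\in\mathcal F}\ \sum_{\ww}\rho(\ww)\,W(\ww)\,x^{\beta(\ww)},
\]
where the inner sum is over the stacks for $\pi$.

\paragraph{Accuracy.}
Consider the coefficient of $x^\beta$ in $F$. If $K(\beta)>0$, exactly one stack of defect $0$ contributes to it. By \eqref{eq:W}, this contribution lies between $(1-\eps/4)K(\beta)$ and $(1+\eps/4)K(\beta)$. If $K(\beta)=0$, then \eqref{eq:W} shows that stacks of defect $0$ contribute nothing.

For the other stacks, \eqref{eq:W} gives $W(\ww)\le2K(\alpha(\ww))$. By Lemmas~\ref{lem:defect} and~\ref{lem:count}, their total contribution is at most
\[
|\mathcal F|\cdot\frac kQ\sum_{e\ge1}\Lambda^{4eT_0}\cdot2B\,\Lambda^{-5eT_0}K(\beta)\le\frac{2kB|\mathcal F|}{Q}\,K(\beta)\le\frac\eps4\,K(\beta).
\]
Thus $(1-\eps/4)s_\lambda\le F\le(1+\eps/2)s_\lambda$. Since $\eps\le1$, the polynomial $(1-\eps/4)^{-1}F$ lies between $s_\lambda$ and $(1+\eps)s_\lambda$.

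\paragraph{Size.}
Fix $\pi$ and $\zeta$. For each $t$, define a matrix $G_t$ whose rows are indexed by $\mathcal M_{t-1}\times\mathbb F_Q$ and whose columns are indexed by $\mathcal M_t\times\mathbb F_Q$. Its entry in row $(\mu,z)$ and column $(\nu,z')$ is zero unless $\mu\subset\nu$. In that case the entry is
\[
\sum_w\hK_{\nu/\mu}(w)\,x^{\langle w\rangle},
\]
summed over the $t$-th layers $w$ in which the positions of $\top$ have fingerprint $z$ and the positions not occupied by $\bot$ have fingerprint $z'$.

To compute such an entry, add up the circuits of Lemma~\ref{lem:sampling} over the $(nk)^{O(P)}$ refinements. Replace each variable $y_{i,v}$ by the power of $x_i$ that the letter $v$ contributes to $x^{\langle w\rangle}$. The pair of fingerprints is a sum of contributions of the individual letters. We can therefore split each gate into $Q^2$ parts, according to the value of this pair in $\mathbb F_Q^2$. Additions then act on each part separately, multiplications become convolutions, and the size grows by a factor of $O(Q^4)$. Parts that are identically zero are omitted.

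Now take the entry of $G_1G_2\cdots G_T$ in row $(\varnothing,0)$ and column $(\lambda,\phi_\zeta(\{1,\dots,k\}))$. Averaging it over $\zeta$ and summing over $\pi$ gives $F$. The number of pairs $(\pi,\zeta)$, the dimensions of the matrices, and the cost of each entry are all bounded by $\exp(\tO(\Delta^4+\log(1/\eps)))$. Since $T\le k$ and $\Delta^4=O(n^{4/9})$, Theorem~\ref{th:main} follows. \qed

\end{document}
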